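\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\cqfd}{\mbox{ }\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{prop}{PROPOSITION}
\newtheorem{corol}{COROLLARY}
\newtheorem{remark}{Remark}

\begin{document}

\title{Strichartz estimates for the Inverse-Square Potential\\
by Comparison with the Free Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, at each fixed time, the $|x|^{-1}$-weighted $L^2$ norm of a
Schr\"odinger wave in an inverse-square potential is controlled by that of the
free wave with the same data. This gives a short proof of the Strichartz
estimates of Burq, Planchon, Stalker and Tahvildar-Zadeh, in all dimensions
$n\geq2$ and with the endpoints.
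\end{abstract}

\section{Introduction}

Let $n\geq 2$ and $a>-(n-2)^2/4$. We study the Cauchy problems
\begin{eqnarray}
i\partial_t u-P_au=0, &\qquad& u(0)=f, \label{eq:S}\\
\partial_t^2u+P_au=0, &\qquad& u(0)=f,\ \partial_tu(0)=g, \label{eq:W}
\end{eqnarray}
where $P_a$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ on
$\RR^n\setminus\{0\}$. The potential has the homogeneity of the Laplacian, so
there is no scale at which it becomes small.

After the radial case had been treated in \cite{PST}, Burq, Planchon, Stalker
and Tahvildar-Zadeh \cite{BPST} proved that these equations obey the Strichartz
estimates of their free counterparts. For (\ref{eq:S}) their main theorem is
\begin{equation}\label{eq:main}
\|u\|_{L^p_tL^q_x}\leq C\|f\|_{L^2},\qquad
\frac2p+\frac nq=\frac n2,\quad p\geq2,\quad (n,p)\neq(2,2).
\end{equation}
Following Rodnianski and Schlag \cite{RS}, they use Duhamel's formula to reduce
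it to the smoothing property $|x|^{-1}u\in L^2(\RR^{n+1})$, and this is where
the difficulty lies. They obtain it by diagonalizing $P_a$ on each spherical
harmonic with a Hankel transform and evaluating a hypergeometric kernel.
Radial data in the plane require in addition the $L^q$ theory of the conjugation
operators of \cite{PST}.

The other proofs known to us are of two kinds. Some also diagonalize $P_a$ with
special functions. This is how the dispersive estimates of \cite{FFFP} and the
wave operator bounds of \cite{MSZ} are obtained (see also \cite{Suz} for a short
computation of the smoothing constant, when $a=0$, from an integral of Laguerre
functions). The others \cite{BPST2,BM} prove a weighted resolvent bound,
uniformly in the complex spectral parameter, by the multiplier method, and then
apply Kato's theory of smooth operators.

The point of this paper is that no spacetime $L^2$ estimate needs to be proved
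for $P_a$ at all, because the two flows can be compared \emph{at each fixed
time}. For $n\geq3$,
\begin{equation}\label{eq:key}
\big\|\,|x|^{-1}e^{-itP_a}f\big\|_{L^2}\leq
\kappa\,\big\|\,|x|^{-1}e^{it\Delta}f\big\|_{L^2},\qquad t\in\RR,
\end{equation}
where $\kappa$ is the constant in the inequality $-\Delta\leq\kappa^2P_a$, which
is Hardy's inequality. The proof consists of the pseudo-conformal conservation
law and the Cauchy--Schwarz inequality. In the plane we first multiply the
radial part of the solution by $e^{i\theta}$, which does not change its modulus,
and then argue in the same way. Neither special functions nor resolvent
estimates are needed.

The conservation law is classical \cite{GV}. The closest earlier uses of it are
in \cite[\S3.1]{BPST}, where a version attributed to Rodnianski is combined with
Hardy's inequality to give time decay for weighted data, and in the work of Vega
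and Visciglia \cite{VV} on lower bounds for local smoothing. We have not seen
(\ref{eq:key}) in the literature. The passage from $w(r)$ to $e^{i\theta}w(r)$
is familiar from equivariant problems, see for instance \cite{GKT}. The Duhamel
step is that of \cite{RS,BPST}.

The paper has four sections. The complete proof of (\ref{eq:main}) is in
Subsections \ref{sec:smooth} and \ref{sec:schr}, which depend only on the
notations below. The remainder derives from (\ref{eq:key}) the weighted and
Strichartz estimates that accompany (\ref{eq:main}) in \cite{BPST}: general
weights in Subsection \ref{sec:weights}, the wave equation in Subsection
\ref{sec:wave}, and derivatives in Section \ref{sec:der}. One qualification is
needed. Theorem 9 of \cite{BPST}, on waves with derivatives, is stated for some
extreme regularities which we do not reach, and Remark \ref{rem:range} shows
that it cannot hold in all of that range. Theorem numbers refer to the arXiv
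version of \cite{BPST}. None of the results that we quote involves a potential.

\subsection{Notations}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\RR^n)$, the latter being linear in its first argument.
Multiplication by $|x|^s$ is denoted by $\Omega^s$, and $\xx=(1+|x|^2)^{1/2}$.
The spacetime Fourier transform of $F$ is $\widetilde F(\tau,\xi)$. Constants
implied by $\lesssim$ depend only on $n,a,d$, the exponents and fixed cutoffs.

For an integer $d\geq0$, let $L^2_{\geq d}$ consist of the $L^2$ functions with
no spherical harmonic component of degree below $d$. For (\ref{eq:main}) with
$n\geq3$ only $d=0$, that is all of $L^2$, is needed. Set
\[
\lambda=\frac{n-2}2,\qquad \mu=\lambda+d,\qquad \nu=\sqrt{\mu^2+a},\qquad
\kappa=\max\{1,\mu/\nu\}.
\]
When working on $L^2_{\geq d}$ we allow any $a>-\mu^2$. Let
\[
Q_a(w)=\|\nabla w\|^2+a\|\Omega^{-1}w\|^2,\qquad
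w\in V:=\{w\in H^1\cap L^2_{\geq d}:\ \Omega^{-1}w\in L^2\}.
\]
Hardy's inequality on $L^2_{\geq d}$ reads
$\mu^2\|\Omega^{-1}w\|^2\leq\|\nabla w\|^2$, since the radial derivative
contributes $\lambda^2$ and the angular ones $d(d+2\lambda)$. Hence
\begin{equation}\label{eq:hardy}
\|\nabla w\|^2\leq\kappa^2Q_a(w),\qquad \nu^2\|\Omega^{-1}w\|^2\leq Q_a(w).
\end{equation}
If $\mu>0$, then moreover $V=H^1\cap L^2_{\geq d}$ and
$Q_a(w)\lesssim\|\nabla w\|^2$. The form $Q_a$ is closed, and radial cutoffs and
mollifiers show that $\D=C_0^\infty(\RR^n\setminus\{0\})\cap L^2_{\geq d}$ is
dense in $V$. So the operator associated with $Q_a$ is the Friedrichs extension
$P_a$ on $L^2_{\geq d}$. It is positive and injective. We put
$S_a(t)=e^{-itP_a}$ and $S(t)=e^{it\Delta}$.

\section{Weighted-$L^2$ estimates}

\subsection{Smoothing for the Schr\"odinger equation}\label{sec:smooth}

Only the case $s=1$ of the following theorem is used for (\ref{eq:main}).

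\begin{theorem}\label{thm:comp}
Let $0\leq s\leq1$. For every $f\in L^2_{\geq d}$ and every $t\in\RR$,
\[
\|\Omega^{-s}S_a(t)f\|\leq\kappa^s\,\|\Omega^{-s}S(t)f\|.
\]
\end{theorem}

\noindent{\em Proof}: Let $t\neq0$, $h\in\D$ and $v=S_a(t)h$. The
pseudo-conformal law, which we verify below, says that
$w=e^{-i|x|^2/4t}v$ belongs to $V$ and
\begin{equation}\label{eq:pc}
4t^2Q_a(w)=\|\Omega h\|^2.
\end{equation}
Since $S(t)xS(-t)=x+2it\nabla$, it follows from (\ref{eq:hardy}) and
(\ref{eq:pc}) that
\[
\|\Omega S(-t)S_a(t)h\|=\|(x+2it\nabla)v\|=2|t|\,\|\nabla w\|
\leq\kappa\|\Omega h\|.
\]
The operator $S(-t)S_a(t)$ is unitary on $L^2_{\geq d}$. By density and
interpolation, $\|\Omega^sS(-t)S_a(t)h\|\leq\kappa^s\|\Omega^sh\|$ for all
$h\in L^2_{\geq d}$. Using this at time $-t$, we get
\[
|\langle S_a(t)f,h\rangle|=|\langle S(t)f,S(t)S_a(-t)h\rangle|
\leq\kappa^s\,\|\Omega^{-s}S(t)f\|\,\|\Omega^sh\|,
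\]
and the theorem follows by duality.

For completeness we prove (\ref{eq:pc}). The homogeneity of $Q_a$ gives
$v(t,\rho\,\cdot)=S_a(t/\rho^2)[h(\rho\,\cdot)]$ for $\rho>0$. As $h\in\D$, the
right side is differentiable in $L^2$ at $\rho=1$, and
\[
x\cdot\nabla v(t)=S_a(t)\big(x\cdot\nabla h+2itP_ah\big).
\]
Thus $x\cdot\nabla v\in C(\RR;L^2)$, and
$I(t):={\rm Im}\,\langle x\cdot\nabla v,v\rangle=I(0)+2tQ_a(h)$. Multiplication
by $\phi=\min\{|x|^2,R^2\}$ preserves $V$, so
\[
\frac d{dt}\int\phi|v|^2dx=2\,{\rm Im}\,\langle P_av,\phi v\rangle
=4\,{\rm Im}\int_{|x|<R}\bar v\;x\cdot\nabla v\,dx .
\]
We integrate in time and let $R\to\infty$, which gives
$\|\Omega v(t)\|^2=\|\Omega h\|^2+4tI(t)-4t^2Q_a(h)$. In particular $w\in V$.
Since $Q_a(v)=Q_a(h)$, expanding $\|(x+2it\nabla)v\|^2$ yields
\[
4t^2Q_a(w)=\|\Omega v\|^2-4tI(t)+4t^2Q_a(v)=\|\Omega h\|^2 .
\]
\cqfd

\begin{corol}\label{cor:kato}
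For all $f\in L^2_{\geq d}$ we have
$\|\Omega^{-1}S_a(t)f\|_{L^2_{t,x}}\lesssim\|f\|$.
\end{corol}

\noindent{\em Proof}: If $\mu>0$, combine Theorem \ref{thm:comp} with the case
$s=1$ of the free estimate
\begin{equation}\label{eq:KY}
\|\Omega^{-s}S(t)f\|_{L^2_{t,x}}\lesssim\|f\|_{\dot H^{s-1}},\qquad
\tfrac12<s\leq1,\quad f\in L^2_{\geq d}.
\end{equation}
This is due to Kato and Yajima \cite{KY} when $s<n/2$. We recall the usual proof
(cf.\ \cite{BAK}), since it also covers $n=2$, $s=1$, $d\geq1$. The trace
theorem and scaling give
$\int_{|\xi|=\rho}|G|^2\lesssim\rho^{2s-1}\|G\|^2_{\dot H^s}$ for
$\frac12<s<\frac n2$. The same holds for $s=1$ and $G\in L^2_{\geq d}$, because
Hardy's inequality bounds the $H^1$ norm of $G$ on the unit ball by
$C\|\nabla G\|$. So, for $F$ with values in $L^2_{\geq d}$,
\begin{eqnarray*}
\Big\|\int S(-t)F(t)\,dt\Big\|^2_{\dot H^{1-s}}
&=&c\int_0^\infty\rho^{2-2s}\int_{|\xi|=\rho}|\widetilde F(-\rho^2,\xi)|^2\,dS\,d\rho\\
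&\lesssim&\int_0^\infty\|\widetilde F(-\rho^2,\cdot)\|^2_{\dot H^s}\,\rho\,d\rho
\ \lesssim\ \|\Omega^sF\|^2_{L^2_{t,x}},
\end{eqnarray*}
which is the dual of (\ref{eq:KY}).

If $\mu=0$, then $n=2$, $d=0$ and $a>0$. The map $w\mapsto e^{i\theta}w$ takes
the radial functions in $V$ onto the $H^1$ functions of the form
$e^{i\theta}w(r)$. It preserves the $L^2$ norm, and
$Q_{a-1}(e^{i\theta}w)=Q_a(w)$. All our operators commute with rotations.
Therefore, if $f_0$ is the radial part of $f$,
\begin{equation}\label{eq:twist}
S_a(t)f=e^{-i\theta}S_{a-1}(t)(e^{i\theta}f_0)+S_a(t)(f-f_0).
\end{equation}
Both groups on the right act on $L^2_{\geq1}$, where $\mu=1$ and $a-1>-\mu^2$.
This is the case already treated. \cqfd

\subsection{General weights and the wave equation}\label{sec:weights}

To treat both equations at once we write $U(t)=\exp(-itP_a^{m/2})$, with $m=2$
for (\ref{eq:S}) and $m=1$ for (\ref{eq:W}). Let $\Pi_k$ be the spectral
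projection of $\sqrt{P_a}$ for the interval $[2^k,2^{k+1})$.

\begin{theorem}\label{thm:weights}
Let $\frac12<s<1+\nu$ and $m\in\{1,2\}$. For all $f\in L^2_{\geq d}$,
\[
\|\Omega^{-s}U(t)f\|_{L^2_{t,x}}\lesssim\|P_a^{s/2-m/4}f\|.
\]
\end{theorem}

With $s=\frac12+2\alpha$ this gives Theorems 1 and 2 of \cite{BPST}. Indeed
$\mu>0$ there, so $Q_a(w)\simeq\|\nabla w\|^2$, and
$\|P_a^{\pm1/4}f\|\simeq\|f\|_{\dot H^{\pm1/2}}$ by interpolation and duality.
\medskip

\noindent{\em Proof}: The functions $\Omega^{-s}U(t)\Pi_kf$ have their time
frequencies in non-overlapping intervals. By orthogonality and scaling we may
assume that $f=\Pi_0f$, and must bound the left side by $C\|f\|$.

Let $m=2$ and $s\leq1$. By (\ref{eq:twist}) we may take $\mu>0$. For $h\in V$,
\[
|\langle f,h\rangle|\leq\|P_a^{-1/2}f\|\,Q_a(h)^{1/2}\lesssim\|f\|\,\|\nabla h\|.
\]
Thus $\|f\|_{\dot H^{-1}}\lesssim\|f\|$, and so
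$\|f\|_{\dot H^{s-1}}\lesssim\|f\|$. Now apply Theorem \ref{thm:comp} and
(\ref{eq:KY}).

Let $m=2$ and $s>1$. We use a weighted energy estimate of Agmon type. Take
$w=\Pi_0w$ and $\phi=(\varepsilon+|x|)^{1-s}e^{-|x|}$, so that
$|\nabla\phi|\leq((s-1)|x|^{-1}+1)\phi$. From (\ref{eq:hardy}) and the identity
$Q_a(\phi w)=\|w\nabla\phi\|^2+{\rm Re}\,\langle\phi P_aw,\phi w\rangle$ we get
\[
\nu\|\Omega^{-1}\phi w\|\leq(s-1)\|\Omega^{-1}\phi w\|+2\|\phi w\|+\|\phi P_aw\|.
\]
Put $N_s(w)=\|e^{-|x|}\Omega^{-s}w\|$. Absorbing the first term on the right and
letting $\varepsilon\to0$ gives
\[
(1+\nu-s)N_s(w)\leq2N_{s-1}(w)+N_{s-1}(P_aw).
\]
We iterate until the index lies in $(0,1]$, where the weight is at most
$|x|^{-1}$. Since $|x|^{-s}\lesssim e^{-|x|}|x|^{-s}+|x|^{-1}$, the result is
$\|\Omega^{-s}w\|\lesssim\sum_{0\leq l<s}\|\Omega^{-1}P_a^lw\|$. Take
$w=S_a(t)f$ and apply Corollary \ref{cor:kato} to each $P_a^lf$.

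The case $m=1$ follows by a well-known change of spectral variable
(cf.\ \cite{BAK,DA}). Let $(e_l)$ be an orthonormal basis of $L^2(\RR^n)$
assembled from bases for the dyadic annuli, and let $h_l=\Omega^{-s}e_l$. Then
$\|\Omega^{-s}w\|^2=\sum_l|\langle w,h_l\rangle|^2$ for every $w\in L^2$. The
function $t\mapsto\langle S_a(t)f,h_l\rangle$ is square integrable by the case
$m=2$, and it is the Fourier transform of a spectral measure carried by $[1,4]$.
That measure therefore has a density $\varphi_l\in L^2$, and by Plancherel's
theorem
\[
\int|\langle e^{-it\sqrt{P_a}}f,h_l\rangle|^2dt
=2\pi\int_1^2|2\rho\,\varphi_l(\rho^2)|^2d\rho
\leq8\pi\int_1^4|\varphi_l|^2
=4\int|\langle S_a(t)f,h_l\rangle|^2dt .
\]
It remains to sum over $l$. \cqfd

\section{Strichartz estimates}

We shall use the Christ--Kiselev lemma \cite{CK} in the following form. Let
$X,Y$ be Banach spaces, let $K(t,t')$ be a continuous family of bounded operators
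from $X$ to $Y$, and let $p>2$. If $G\mapsto\int_\RR K(t,t')G(t')\,dt'$ has norm
$A$ from $L^2(\RR;X)$ to $L^p(\RR;Y)$, then $G\mapsto\int_0^tK(t,t')G(t')\,dt'$
has norm at most $C_pA$.

\subsection{The Schr\"odinger equation}\label{sec:schr}

We can now prove the main theorem, \cite[Theorem 3]{BPST}.

\begin{theorem}\label{thm:schr}
Let $n\geq2$, $a>-\lambda^2$, and
\begin{equation}\label{eq:sadm}
2\leq p\leq\infty,\qquad\frac2p+\frac nq=\frac n2,\qquad(n,p)\neq(2,2).
\end{equation}
For every $f\in L^2(\RR^n)$ the solution of {\rm(\ref{eq:S})} satisfies
$\|u\|_{L^p_tL^q_x}\lesssim\|f\|$.
\end{theorem}

From Keel and Tao \cite[Theorems 1.2 and 10.1]{KT} we take the free estimate
$\|S(t)f\|_{L^p_tL^q_x}\lesssim\|f\|$ for these exponents and, when $n\geq3$, the
Lorentz space estimate
\begin{equation}\label{eq:KT}
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{L^2_tL_x^{\frac{2n}{n-2}}}
\lesssim\|F\|_{L^2_tL_x^{\frac{2n}{n+2},2}}.
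\end{equation}

\noindent{\em Proof}: If $n\geq3$ take $d=0$. If $n=2$, then by (\ref{eq:twist})
it is enough to treat $d=1$ and $a>-1$. In both cases $\mu>0$, so $\Omega^{-1}$
maps $V$ into $L^2_{\geq d}$ and, by duality, $L^2_{\geq d}$ into $H^{-1}$. By
density we may assume $f\in V$. Then $u\in C(\RR;V)$, and in $H^{-1}$ we have
\[
u(t)=S(t)f-ia\int_0^tS(t-t')\Omega^{-1}G(t')\,dt',\qquad G=\Omega^{-1}u .
\]
Corollary \ref{cor:kato} gives $\|G\|_{L^2_{t,x}}\lesssim\|f\|$. So it suffices
to bound the integral in $L^p_tL^q_x$ by $C\|G\|_{L^2_{t,x}}$.

If $p=2$, then $n\geq3$. Since $|x|^{-1}\in L^{n,\infty}$, H\"older's inequality
for Lorentz spaces \cite{ON} shows that $\Omega^{-1}$ maps $L^2$ into
$L^{\frac{2n}{n+2},2}$, and (\ref{eq:KT}) applies.

If $p>2$, the free Strichartz estimate and the dual of (\ref{eq:KY}) with $s=1$
give
\[
\Big\|S(t)\int_\RR S(-t')\Omega^{-1}G(t')\,dt'\Big\|_{L^p_tL^q_x}
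\lesssim\|G\|_{L^2_{t,x}},\qquad G\in L^2(\RR;L^2_{\geq d}),
\]
and the Christ--Kiselev lemma replaces $\int_\RR$ by $\int_0^t$. (To have a
continuous kernel, insert a smooth cutoff to $|\xi|\lesssim N$ and let
$N\to\infty$ afterwards.) \cqfd

\begin{remark}\rm
For $n\geq3$ the proof does not use rotational symmetry. It applies unchanged
when $a$ is a bounded real function of $x/|x|$ such that
$\|\nabla w\|^2\leq\kappa^2Q_a(w)$ for some $\kappa$. Such potentials were
treated by resolvent estimates in \cite{BPST2}.
\end{remark}

\subsection{The wave equation}\label{sec:wave}

From now on $d=0$, so that $\nu=\sqrt{\lambda^2+a}$. Estimates are stated for
data in $L^2$ for which the right side is finite, and extend by density.

\begin{theorem}\label{thm:wave}
Let $n\geq2$, $a>-\lambda^2$, and
\begin{equation}\label{eq:wadm}
2\leq p\leq\infty,\qquad2\leq q<\infty,\qquad\frac2p+\frac{n-1}q\leq\frac{n-1}2 .
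\end{equation}
Suppose that
$-\min\{\nu,\frac n2+\frac1p\}<\gamma<\min\{\frac n2,1+\nu-\frac1p\}$, and let
$\sigma=\gamma+\frac1p-n(\frac12-\frac1q)$. Then the solution of
{\rm(\ref{eq:W})} satisfies
\begin{equation}\label{eq:wave}
\|(-\Delta)^{\sigma/2}u\|_{L^p_tL^q_x}\lesssim
\|f\|_{\dot H^\gamma}+\|g\|_{\dot H^{\gamma-1}}.
\end{equation}
\end{theorem}

The range always includes $0\leq\gamma\leq\frac12$. The value $\gamma=\frac12$
gives Theorem 5 of \cite{BPST}, and $\gamma=\frac{n-3}{2(n-1)}$ gives the
endpoint estimate of Theorem 7 there, with $\sigma=-\frac2{n-1}$ derivatives.
Here we prove the estimate at unit frequency. The frequencies are summed in
Section \ref{sec:der}.

Let $1=\sum_j\Delta_j$ be the usual Littlewood--Paley decomposition, the symbol
of $\Delta_j$ being supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$. Fix
$\chi\in C_0^\infty(\RR^n)$ equal to $1$ on the unit ball. Let
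$L=i\partial_t+\Delta$ if $m=2$, and $L=-\partial_t^2+\Delta$ if $m=1$. If
$u=U(t)f$, then $Lu=a\Omega^{-2}u$ for $x\neq0$. Hence, for smooth $\phi(x)$
vanishing near the origin,
\begin{equation}\label{eq:comm}
L(\phi u)=2\,{\rm div}(u\nabla\phi)+(a|x|^{-2}\phi-\Delta\phi)\,u .
\end{equation}

\begin{prop}\label{prop:unit}
Let $f=\Pi_0f$, $u=e^{-it\sqrt{P_a}}f$ and $|j|\leq2$. If $(p,q)$ satisfies
{\rm(\ref{eq:wadm})}, then $\|\Delta_ju\|_{L^p_tL^q_x}\lesssim\|f\|$.
\end{prop}

\noindent{\em Proof}: Let $W(t)=e^{\pm it|D|}b(D)$ with
$b\in C_0^\infty(\RR^n\setminus\{0\})$. The free estimates \cite{KT} state that
$\|W(t)h\|_{L^p_tL^q_x}\lesssim\|h\|$ and that, if $p=2$ (which forces $n\geq4$),
the operator $F\mapsto\int_0^tW(t-t')F(t')\,dt'$ is bounded from
$L^2_tL_x^{2(n-1)/(n+1)}$ to $L^2_tL^q_x$. They imply
\begin{equation}\label{eq:mixed}
\Big\|\int_0^tW(t-t')F(t')\,dt'\Big\|_{L^p_tL^q_x}
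\lesssim\|\xx^{7/5}F\|_{L^2_{t,x}}.
\end{equation}
For $p=2$ this is H\"older's inequality, as $\xx^{-7/5}\in L^{n-1}$ when
$n\geq4$. For $p>2$ it follows from the Christ--Kiselev lemma, because the trace
theorem on the spheres meeting the support of $b$ gives
\[
\Big\|\int W(-t)F(t)\,dt\Big\|^2
=c\int|b(\xi)\widetilde F(\pm|\xi|,\xi)|^2d\xi
\lesssim\int\|\widetilde F(\tau,\cdot)\|^2_{H^1}d\tau
\lesssim\|\xx F\|^2_{L^2_{t,x}}.
\]

Now let $v=\Delta_j((1-\chi)u)$. Its Cauchy data have unit frequency and norm
$O(\|f\|)$. By (\ref{eq:comm}), $Lv$ is a finite sum of terms $b(D)F$ with
$|F|\lesssim\xx^{-2}|u|$. Duhamel's formula, (\ref{eq:mixed}) and Theorem
\ref{thm:weights} give
\[
\|v\|_{L^p_tL^q_x}\lesssim\|f\|+\|\Omega^{-3/5}u\|_{L^2_{t,x}}\lesssim\|f\|.
\]
The remaining part $\chi u$ is $O(\|f\|)$ in $L^\infty_tL^2_x$ and, by Theorem
\ref{thm:weights}, in $L^2_{t,x}$. It is therefore $O(\|f\|)$ in $L^p_tL^2_x$,
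and $\Delta_j$ maps $L^2$ into $L^q$. \cqfd

\section{Estimates with derivatives}\label{sec:der}

As in \cite[\S4]{BPST}, derivatives are handled through the almost orthogonality
of $\Delta_j$ and $\Pi_k$. We derive it from the ellipticity of $L$ away from its
characteristic set. The resulting ranges of regularity agree with the Sobolev
norm inequalities that Miao, Su and Zheng \cite{MSZ} obtain from explicit
kernels. In this section $(p,q)$ satisfies (\ref{eq:sadm}) if $m=2$ and
(\ref{eq:wadm}) if $m=1$, and
\[
\delta=n\Big(\frac12-\frac1q\Big),\qquad J=\Big(-\frac n2,\ 1+\nu\Big).
\]

\begin{lemma}\label{lem:orth}
Let $s\in J$. For all $j,k\in\ZZ$,
\[
\|\Delta_jU(t)\Pi_kf\|_{L^p_tL^q_x}\lesssim
2^{(j-k)(\delta-s)}\,2^{k(\delta-m/p)}\,\|\Pi_kf\|.
\]
\end{lemma}

\noindent{\em Proof}: By scaling let $k=0$, $f=\Pi_0f$ and $u=U(t)f$. The case
$|j|\leq2$ follows from Theorem \ref{thm:schr} or Proposition \ref{prop:unit}.
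Let $|j|\geq3$. The time frequencies of $u$ are bounded, so by Bernstein's
inequality in $t$ and in $x$ it suffices to show that
\begin{equation}\label{eq:off}
\|\Delta_ju\|_{L^2_{t,x}}\lesssim2^{-sj}\|f\|.
\end{equation}

Let $R=\max\{1,2^j\}$ and $\phi_R(x)=\phi(Rx)$. Denote by ${\cal S}_l$ the class
of smooth functions that vanish near $0$ and satisfy
$|\partial^\alpha\phi|\leq C_\alpha\xx^{-l-|\alpha|}$ for all $\alpha$. If
$\phi\in{\cal S}_l$, the spacetime Fourier transform of $\Delta_j(\phi_Ru)$ is
supported in the compact set where $\tau=-\rho^m$, $1\leq\rho\leq2$ and
$2^{j-1}\leq|\xi|\leq2^{j+1}$. On that set $|\xi|\leq2R$, and the symbol
$\rho^2-|\xi|^2$ of $L$ has modulus at least $cR^2$. Dividing by the symbol and
using (\ref{eq:comm}), we find
\[
\|\Delta_j(\phi_Ru)\|_{L^2_{t,x}}\lesssim\sum_\psi\|\Delta_j(\psi_Ru)\|_{L^2_{t,x}},
\]
where $\psi$ runs over $\partial_1\phi,\dots,\partial_n\phi$ and
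$a|x|^{-2}\phi-\Delta\phi$. These all lie in ${\cal S}_{l+1}$. Fix an integer
$N>1+\max\{\nu,n/2\}$ and apply this step $N$ times, starting from
$\phi=1-\chi$. After adding the term $\chi_Ru$ we have
\[
\|\Delta_ju\|_{L^2_{t,x}}\lesssim\sum_\psi\|\Delta_j(\psi_Ru)\|_{L^2_{t,x}},
\qquad|\psi|\lesssim\xx^{-N},
\]
for a finite family of functions $\psi$ that does not depend on $j$.

If $j\geq3$, it is enough to prove (\ref{eq:off}) for $s>\frac12$. Then
$|\psi_R|\lesssim2^{-sj}|x|^{-s}$, and Theorem \ref{thm:weights} applies. If
$j\leq-3$, then $R=1$, and Bernstein's inequality, the Cauchy--Schwarz inequality
and Theorem \ref{thm:weights} give
\[
\|\Delta_j(\psi u)\|_{L^2_{t,x}}\lesssim2^{jn/2}\|\psi u\|_{L^2_tL^1_x}
\lesssim2^{jn/2}\|\Omega^{-1}u\|_{L^2_{t,x}}\lesssim2^{-sj}\|f\|.
\]
\cqfd

\begin{prop}\label{prop:sum}
Let $\sigma=\gamma+\frac mp-\delta$. Then
\begin{eqnarray}
\|(-\Delta)^{\sigma/2}U(t)f\|_{L^p_tL^q_x}&\lesssim&\|P_a^{\gamma/2}f\|
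\qquad\mbox{if }\ \gamma+\tfrac mp\in J,\label{eq:left}\\
\|P_a^{\gamma/2}f\|&\lesssim&\|f\|_{\dot H^\gamma}
\qquad\quad\mbox{if }\ -\gamma\in J.\label{eq:right}
\end{eqnarray}
\end{prop}

\noindent{\em Proof}: Lemma \ref{lem:orth} with $s=\gamma+\frac mp\pm\varepsilon$
gives
\[
2^{j\sigma}\|\Delta_jU(t)f\|_{L^p_tL^q_x}\lesssim
\sum_k2^{-\varepsilon|j-k|}\,2^{k\gamma}\|\Pi_kf\|.
\]
Since $p\geq2$ and $2\leq q<\infty$, the Littlewood--Paley and Minkowski
inequalities bound the left side of (\ref{eq:left}) by the $\ell^2$ norm of this
sequence in $j$. Young's inequality then gives (\ref{eq:left}).

With $(p,q)=(\infty,2)$ and $t=0$, the lemma shows that $\Delta_j\Pi_k$, and
hence its adjoint, has norm $O(2^{-s(j-k)})$ on $L^2$. Let
$\Delta_j'=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, so that
$f=\sum_j\Delta_j\Delta_j'f$. Choosing $s=-\gamma\pm\varepsilon$ we get
\[
2^{k\gamma}\|\Pi_kf\|\lesssim\sum_j2^{-\varepsilon|j-k|}\,2^{j\gamma}\|\Delta_j'f\|,
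\]
and (\ref{eq:right}) follows in the same way. \cqfd

\subsection{The Schr\"odinger equation}

The next statement contains Theorem 8 of \cite{BPST}.

\begin{theorem}
Let $n\geq2$, $a>-\lambda^2$, and let $(p,q)$ satisfy {\rm(\ref{eq:sadm})}. If
\[
-\min\Big\{1+\nu,\frac n2+\frac2p\Big\}<\gamma<\min\Big\{1+\nu-\frac2p,\frac n2\Big\},
\]
then the solution of {\rm(\ref{eq:S})} satisfies
$\|(-\Delta)^{\gamma/2}u\|_{L^p_tL^q_x}\lesssim\|f\|_{\dot H^\gamma}$.
\end{theorem}

\noindent{\em Proof}: Here $m=2$ and $\delta=2/p$, so $\sigma=\gamma$. The
hypothesis says that $\gamma+\frac2p$ and $-\gamma$ lie in $J$, and Proposition
\ref{prop:sum} applies. \cqfd

\subsection{The wave equation}

\noindent{\em Proof of Theorem \ref{thm:wave}}: Here $m=1$, and the hypothesis
says that $\gamma+\frac1p$, $-\gamma$ and $1-\gamma$ lie in $J$. When only
finitely many $\Pi_kg$ are nonzero, $u$ is a linear combination of $U(\pm t)f$
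and $U(\pm t)P_a^{-1/2}g$. So (\ref{eq:left}) bounds the left side of
(\ref{eq:wave}) by a constant times
$\|P_a^{\gamma/2}f\|+\|P_a^{(\gamma-1)/2}g\|$. This bound extends to general $g$
by passing to the limit, and (\ref{eq:right}) completes the proof. \cqfd

\begin{remark}\label{rem:range}\rm
Theorem \ref{thm:wave} contains every case of \cite[Theorem 9]{BPST} with
$-\nu<\gamma<n/2$. The range stated there can extend below $-\nu$ (for instance
when $n=3$ and $a$ is close to $-\frac14$) or above $n/2$ (when $a$ is large).
Neither extension holds in general. To see this, suppose that (\ref{eq:wave})
holds with $(p,q)=(\infty,2)$.

Let $a<0$ and $\gamma\leq-\nu$. By duality,
$W_a(t)=P_a^{-1/2}\sin(t\sqrt{P_a})$ is uniformly bounded from
$\dot H^{-\gamma}$ to $\dot H^{1-\gamma}$. Let
$\psi=|x|^{\nu-\lambda}(1+c_1|x|^2+\cdots)$ be the series solution of
$(-\Delta+a|x|^{-2}+1)\psi=0$. Then $\chi\psi\in V$ and
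$g=(P_a+1)(\chi\psi)\in\D$. It follows that
$\chi\psi=\int_0^\infty e^{-t}W_a(t)g\,dt$ belongs to
$H^{1-\gamma}\subset H^{1+\nu}$. But $|x|^{\nu-\lambda}$ is not in $H^{1+\nu}$
near the origin.

Let $a\neq0$ and $n/2<\gamma\leq n$. Take $f=\chi(x/R)$ and $g=0$, so that
$\|f\|_{\dot H^\gamma}\to0$ as $R\to\infty$. By finite speed of propagation, in
the region $|t|<\frac12$, $1<|x|<2$ the solution is smooth and does not depend on
$R$ once $R$ is large. The estimate then forces $\partial_1^nu=0$ in that region,
which contradicts $\partial_t^2u(0,x)=-a|x|^{-2}$.
\end{remark}

\end{document}
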